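\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Tight Bounds on Implementing Mediators with Punishment\\
in Asynchronous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abraham, Dolev, Geffner, and Halpern showed that $n$ players in an
asynchronous system can implement a $(k,t)$-robust mediator if $n>4k+4t$,
and that $n>3k+4t$ is enough if there is a punishment strategy. Geffner and
Halpern proved that the first bound is tight and left the second open. We
determine the exact threshold with punishment. If honest players must move in
finite time whenever at most $t$ players deviate, then $n>3k+4t$ is necessary
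for all $t\ge1$, while for $t=0$ the right condition is $n>2k$. If they may
leave arbitrary \emph{wills}, which say what to play if the talk goes on
forever, then $n>2k+4t$ is necessary and sufficient for all $k$ and $t$. The
protocol that attains this bound is an exact equilibrium and ends in finite
time when nobody deviates. We also show that, without punishment, the
$4k+4t$ lower bound survives arbitrary wills.
\end{abstract}

\section{Introduction}

Ben-Or, Goldwasser, and Wigderson \cite{BGW88} proved that $n$ agents in a
synchronous network can compute any function securely against $t$ malicious
agents if $n>3t$. In an asynchronous network, $n>4t$ is sufficient
\cite{BCG93} and necessary \cite{ADS20,BKR94,GH}. Abraham, Dolev, Gonen, and
Halpern \cite{ADGH06} added incentives to the problem. They called a strategy
profile \emph{$(k,t)$-robust} if $t$ malicious players cannot hurt anybody
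else, and $k$ rational players cannot gain by deviating even with the help of
the malicious ones. They asked when a robust profile that uses a trusted
mediator can be replaced by one in which the players only talk to each other.
With synchrony, the answer is $n>3k+3t$ in general, and $n>2k+3t$ if the game
offers a way to punish deviators \cite{ADGH06,ADH08}.

Abraham, Dolev, Geffner, and Halpern \cite{ADGH19} (ADGH from now on) took up
the asynchronous case. They showed that $n>4k+4t$ suffices in general and that
$n>3k+4t$ suffices with a punishment strategy. In the second result, a player
who is left waiting forever punishes through its \emph{will}. Geffner and
Halpern \cite{GH} (GH from now on) proved that some robust mediators cannot be
implemented if $k+t+1<n\le 4k+4t$. Their games are not built to withstand
punishment, and they asked for a lower bound that matches $3k+4t$. As far as
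we know, this question has remained open.

We answer it here. The answer depends on what wills may be used for. Call a
protocol \emph{terminating} if the honest players move in finite time whenever
at most $t$ players deviate. Every robust mediator of the kind considered here
can be implemented when $n$ exceeds the following value, and the value cannot
be lowered.
\begin{center}
\begin{tabular}{lcc}
 & terminating protocols & arbitrary wills\\ \hline
no punishment & $4k+4t$ \ \cite{ADGH19,GH} & $4k+4t$\\
punishment, $t\ge1$ & $3k+4t$ & $2k+4t$\\
punishment, $t=0$ & $2k$ & $2k$
\end{tabular}
\end{center}
So the matching lower bound holds for terminating protocols as soon as one
player can be malicious, and it fails in the other cases whenever $k\ge1$.

The known lower bounds use an attack that succeeds with tiny probability. Such
an attack is unprofitable if its failures are punished, so we need attacks
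that carry no risk. We use two. In the first, $k+t$ players lie about what $t$
other players told them. Everybody else must allow for the possibility that
those $t$ players are the liars, and therefore cannot punish. In the second,
the deviators wait until they know that the outcome will be the worst possible
one, and only then lie to a player who has been slow. A terminating protocol
must give them this certainty at some point. A protocol with wills need not,
and this is what our upper bound exploits.

\paragraph{Earlier ideas that we use.}
Letting a coalition of exactly $k+t$ players identify itself and bet on what
it has learned is due to GH. Splicing histories that look alike to one group
is the method of \cite{ADS20,BKR94,GH}. The end of Section~\ref{sec:term}
adapts the usual argument that one-way perfectly secure transmission against
$m$ faults needs $3m+1$ wires \cite{DDWY93}. The bound $2k+4t$ can be read as
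the synchronous bound $2k+3t$ for $t$ active and $k$ passive faults
\cite{FHM98}, plus $t$ slow players. Damg{\aa}rd, Patil, Patra, and Roy
\cite{DPPR25} show that allowing aborts does not lower the threshold for
perfect security; our setting differs in that aborts cost the deviators
something. Our protocol combines committees holding replicated shares
\cite{HM00,Maurer06}, two-threshold broadcast \cite{Bracha87,HKL20}, the
sacrificing check of \cite{DPSZ12}, the manipulation detection code of
\cite{CDFPW08}, and a hidden random round before which outputs are fake
\cite{ADGH06,GK10,HT04}. The idea of delivering a value first and revealing
afterwards whether it is real is sketched in an untypeset passage of the arXiv
source of ADGH.

\section{Basic Definitions}

Throughout, $m=k+t\ge1$.

\subsection{The Asynchronous Model}

We use the model of GH. Every two players share a private authenticated
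channel. A \emph{scheduler} activates the players one at a time and decides
which pending messages they receive. It sees who sends to whom, but not what
is sent. It must activate every player infinitely often and deliver every
message eventually. At each activation a player makes a random choice among
countably many options. Honest players send no messages to themselves; a
player's own copy of a message ``to all'' is handled locally.

Deviating players and the scheduler can signal to each other \cite{ADGH19}.
We therefore treat them as a single \emph{adversary} $A$, which consists of a
set $Z$ of deviators, their strategies, and a scheduler. Players outside $Z$
are \emph{honest}. The adversary can give the deviators extra activations that
no honest player notices. Players run \emph{in lock step} if, in each round,
each is activated once and receives the messages sent to it in earlier rounds.

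\subsection{Implementing Mediators}

Let $\Gamma$ be a finite Bayesian game, and write $x_p$ for the type of player
$p$. In the mediator game $\Gamma_d$ the players talk to a mediator, and in
the communication game $\Gamma_{ACT}$ they talk to each other. In both, each
player makes at most one move of $\Gamma$, and may keep talking afterwards. If
a player never moves, its action is chosen by its \emph{will}, a possibly
randomized function of its infinite local history that is part of its
strategy. This is the Aumann--Hart approach \cite{AH03,ADGH19}, and we use it
unless we say otherwise. In the \emph{default-move approach}, the game
specifies the action of a player who never moves. We write
$u_i(\vec\sigma,e)$ for the expected payoff of $i$ under the profile
$\vec\sigma$ and the scheduler $e$, and $u_i(A)$ for its payoff against $A$
when the profile is clear.

\begin{definition}
A profile $\vec\sigma$ is \emph{$(k,t)$-robust} (resp., \emph{strongly
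$(k,t)$-robust}) if the following hold for all schedulers $e$, all disjoint
$K,T$ with $|K|\le k$ and $|T|\le t$, and all strategies $\vec\tau$.
\begin{itemize}
\item Immunity:
$u_i((\vec\sigma_{-T},\vec\tau_T),e)\ge u_i(\vec\sigma,e)$ for all $i\notin T$.
\item Resilience: if $K\neq\emptyset$, then
$u_i((\vec\sigma_{-(K\cup T)},\vec\tau_{K\cup T}),e)\le
u_i((\vec\sigma_{-T},\vec\tau_T),e)$ for some (resp., all) $i\in K$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:impl}
A profile $\vec\pi$ of $\Gamma_{ACT}$ \emph{implements} a profile
$\vec\sigma+\sigma_d$ of $\Gamma_d$ if, for every type profile and every
scheduler for $\Gamma_{ACT}$, some scheduler for $\Gamma_d$ gives the same
distribution over action profiles.
\end{definition}

This is the definition of GH. ADGH also require the reverse inclusion, and
call the one-sided notion weak implementation. Our lower bounds thus hold for
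both notions. The notions agree if the outcome with the mediator does not
depend on the scheduler.

Call a scheduler \emph{regular} if it starts by activating every player once
and delivering nothing. The next lemma is the signalling argument of ADGH, in
the form that we need.

\begin{lemma}\label{lem:signal}
Let $\vec\sigma$ be (strongly) $(k,t)$-robust, let $e$ be regular, and let $A$
be an adversary with $Z\ne\emptyset$.
\begin{itemize}
\item[(a)] If $|Z|\le t$, then $u_i(A)\ge u_i(\vec\sigma,e)$ for all
$i\notin Z$.
\item[(b)] If $K\subseteq Z$, $1\le|K|\le k$, and $|Z\setminus K|\le t$, then
$u_i(A)\le u_i(\vec\sigma,e)$ for some (resp., all) $i\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Pick $p\in Z$, with $p\in K$ for (b). Let $p$ deviate by first sending a
signal to every member of $Z$, itself included, and then acting as in $A$. Let
every other member of $Z$ act as in $A$ if its first activation brings the
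signal, and follow $\vec\sigma$ otherwise. Let $e'$ activate $p$ first. If $p$
sends a message to itself, $e'$ delivers the signals and continues as in $A$.
Otherwise it completes the opening pass and continues as $e$; no player can
observe the order of that pass. Under $e'$, the outcome is that of $A$ if all
of $Z$ deviate. It is that of $(\vec\sigma,e)$ if nobody deviates or if only
$Z\setminus K$ does. Now apply robustness with $e'$.
\end{proof}

\subsection{Punishment and Termination}

\begin{definition}[\cite{ADGH19}]
A profile $\vec\rho$ of $\Gamma$ is an \emph{$m$-punishment strategy} for
$\vec\sigma+\sigma_d$ if, for all $Z$ with $1\le|Z|\le m$, all $i\in Z$, all
types $\vec x_Z$ of positive probability, all actions $\vec a_Z$, and all
schedulers, $i$'s expected payoff given $\vec x_Z$ is strictly smaller under
$(\vec a_Z,\vec\rho_{-Z})$ than under $\vec\sigma+\sigma_d$.
\end{definition}

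A robust profile can have an $m$-punishment strategy only if $n>k+2t$. If
$n\le m$, the coalition of all players can reproduce the equilibrium outcome.
If $m<n\le k+2t$, then $n-m\le t$ malicious players can stay silent and play
$\vec\rho$, which violates immunity.

Like ADGH, we consider mediators that finish after a bounded conversation.
We call $\vec\sigma+\sigma_d$ \emph{canonical} if
\begin{itemize}
\item each activation is a choice among finitely many options, with rational
probabilities;
\item honest players talk only to the mediator, and move and halt on
receiving STOP; and
\item there is a bound $B$ such that, if at least $n-t$ players with any types
follow the protocol in lock step with the mediator, and the mediator hears
from nobody else, then it sends STOP to all $n$ players and halts within $B$
rounds.
\end{itemize}

\begin{definition}
A profile of $\Gamma_{ACT}$ is \emph{terminating} if, against every adversary
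with at most $t$ deviators, all honest players move in finite time with
probability $1$.
\end{definition}

A terminating profile may still use arbitrary wills against larger coalitions.

\section{Main Results}

Our first theorem is the lower bound that GH asked for.

\begin{theorem}\label{thm:term}
If $t\ge1$ and $k+2t<n\le3k+4t$, then there is a finite game with a canonical,
strongly $(k,t)$-robust profile $\vec\sigma+\sigma_d$ that has a
$(k+t)$-punishment strategy but no terminating $(k,t)$-robust implementation.
Nor does it have a $(k,t)$-robust implementation in the default-move approach,
with the punishment as the default move.
\end{theorem}

The proof has two cases.

\subsection{Case 1: $k+2t<n\le 2k+4t$}

Here we need neither termination nor $t\ge1$.

\begin{theorem}\label{thm:wills}
If $k+2t<n\le2k+4t$, then there is a finite game with a canonical, strongly
$(k,t)$-robust profile that has a $(k+t)$-punishment strategy but no
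$(k,t)$-robust implementation, whatever wills are used.
\end{theorem}

The same proof strengthens the main theorem of GH, whose argument concerns
decisions that are made after finitely many steps.

\begin{corollary}\label{cor:plain}
If $k+t+1<n\le4k+4t$, then there is a finite game with a canonical, strongly
$(k,t)$-robust profile that has no $(k,t)$-robust implementation, whatever
wills are used.
\end{corollary}

Both results are proved in Section~\ref{sec:wills}.

\subsection{Case 2: $2k+4t<n\le3k+4t$}

This case is proved in Section~\ref{sec:term}. It does need termination and
$t\ge1$, because of the following upper bound.

\begin{theorem}\label{thm:upper}
Let $n>2k+4t$. Every canonical $(k,t)$-robust (resp., strongly $(k,t)$-robust)
profile with a $(k+t)$-punishment strategy has a $(k,t)$-robust (resp.,
strongly $(k,t)$-robust) implementation in which, if nobody deviates, all
players move in finite time with probability $1$. If $t=0$ or $n>3k+4t$, the
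implementation can be taken to be terminating.
\end{theorem}

The case $n>3k+4t$ is essentially the theorem of ADGH. We include it because
it is a small variant of our protocol. Section~\ref{sec:upper} describes the
protocol, and Appendix~\ref{app:upper} gives the proof.

\section{Proof of Theorem~\ref{thm:wills} and Corollary~\ref{cor:plain}}
\label{sec:wills}

In this section we assume that $n\le2m+2t=2k+4t$, and that either $n>k+2t$, or
$k=0$ and $n>t+1$. In particular, $n\ge m+2$ if $t\ge1$. Let
$q=\max\{2,n-m\}$.

\subsection{The Game}

The mediator performs an oblivious transfer for every ordered pair $(i,l)$ of
distinct players. Player $i$ holds a choice bit $b^{il}$, and player $l$ holds
two bits $z_0^{il},z_1^{il}$. These bits make up the types, and they are
independent and uniform. We drop the superscript when the pair is clear.

Each player sends its type to the mediator. The first $q$ players whose types
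arrive form the \emph{core} $C$. The mediator sends each player $i$ the set
$C$ and, if $i\in C$, the bit $z_b$ of each pair $(i,l)$ with $l\in C$. A
message of this form is called a \emph{report}. Honest players play the report
that they receive, and their will is a special action $\bot$. This profile is
canonical.

The actions are the reports, $\bot$, and the \emph{bets}. A player
\emph{defects} if its action is not a report. A pair $(i,l)$ is \emph{correct}
if $i$ and $l$ report the same core, of size $q$, and $i$'s report contains the
true value of $z_b$ in case both belong to that core. A bet names a set $Z$ of
exactly $m$ players and a pair $(i,l)$, and has a value $W$. There are three
kinds.
\begin{itemize}
\item An \emph{integrity bet} has $i,l\notin Z$. Here $W=0$ if $(i,l)$ is
correct, and $W=1$ otherwise.
\item A \emph{choice bet} has $i\notin Z$ and a bit $g$. Here $W=(-1)^{g+b}$.
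\item A \emph{leak bet} has $i\in Z$, $l\notin Z$, and bits $\beta,g,g'$. Here
$W=(-1)^{g+z_\beta+g'+z_{1-\beta}}$ if $l$ reports a core containing $i$ and
$l$, and $W=(-1)^{g+z_\beta}$ otherwise.
\end{itemize}
A set $Z$ is \emph{active} if all its members play the same bet and this bet
names $Z$. The payoffs are as follows.
\begin{itemize}
\item If $k\ge1$, the members of an active set get $W$, provided that at most
$t$ players outside the set defect. Every other player gets $-n$ if more than
$t$ players defect, and $0$ otherwise.
\item If $k=0$, everybody gets $-1$ if more than $t$ players defect. Otherwise
everybody gets $-W$ if there is an active set, and $0$ if there is none.
\end{itemize}

Suppose that at most $m$ players deviate in the mediator game. The mediator
can fail to answer only if $n=m+1$ and $t=0$, and then everybody gets $-n$. If
it answers, all honest players report, so only the set of deviators can be
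active. Given the core and all that the deviators know, each bet has expected
value $0$. For a leak bet, this is because they learn one of $z_0,z_1$ if
$i,l\in C$, and neither otherwise. If $k\ge1$, then $t$ deviators are too few
to change any payoff. Hence the profile is strongly $(k,t)$-robust, with
payoff $0$. If $n>k+2t$, playing $\bot$ is an $m$-punishment strategy, since
$n-m>t$.

Suppose, for a contradiction, that $\vec\pi$ is a $(k,t)$-robust
implementation. When nobody deviates, all pairs are correct and all payoffs
are $0$, almost surely and for every scheduler.

\begin{lemma}\label{lem:bets}\leavevmode
\begin{itemize}
\item[(a)] If at most $t$ players deviate, then almost surely no honest player
defects.
\item[(b)] If $m$ deviators always form an active set, and almost surely at
most $t$ honest players defect, then $\E[W]\le0$.
\item[(c)] Let $t\ge1$. If at most $m$ players deviate, and almost surely at
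most $t$ honest players defect, then almost surely every pair of honest
players is correct.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is clear if $t=0$. Otherwise, suppose that an honest player $p$
defects with positive probability. Add deviators other than $p$, who
communicate as before, until there are exactly $t$, and let all $t$ play
$\bot$. If no honest player defects, all payoffs are $0$. If one does, the sum
of the honest payoffs is negative. This is immediate for $k=0$. For $k\ge1$,
active sets are disjoint and have more than $t$ members, so at most one of
them is paid, and it gets at most $m$ in total. Since $n-t>m$, some honest
player gets $-n$. This contradicts immunity.

(b) If $k\ge1$, each deviator gets $W$, and Lemma~\ref{lem:signal}(b) applies.
If $k=0$, the honest players get $-W$ by (a), and immunity applies.

(c) Given a pair, add deviators outside it, who communicate as before, until
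there are $m$. Let them place the integrity bet on the pair, and apply (b).
\end{proof}

\subsection{Switching Histories}\label{sec:switch}

Given a set $S$ and an integer $N$, the scheduler $e_{S,N}$ runs the players
outside $S$ in lock step for $N$ rounds, and then runs everybody in lock step.
The \emph{$N$-history} $h_U$ of a set $U$ disjoint from $S$ consists of its
types, its random choices in these $N$ rounds, and all messages sent by or to
its members in these rounds. In the \emph{silent run}, the members of $S$ are
deviators who send nothing, and the others run in lock step. The $N$-histories
have the same distribution in the silent run as under $e_{S,N}$.

We will split the players outside $S$ into three sets $X$, $Y$, and $D$. For
$D$ to \emph{switch} to an $N$-history $h'_D$ means the following. During the
first $N$ rounds of $e_{S,N}$, it runs $\vec\pi$ but holds back its messages
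to $S$. It then sends $S$ the messages recorded in $h'_D$, and continues to
run $\vec\pi$ as if its history had been $h'_D$, except that it sends nothing
more to $X$ and ignores $X$. The members of $S$ cannot tell that anything was
held back. A switch by $X$ is defined by exchanging the roles of $X$ and $D$.

\subsection{The Attack}

Fix a set $S$ of $\max\{0,n-2m-t\}$ players. Then $|S|\le t$ and
$|S|\le q-2$; for the latter, note that $q-|S|=m+t\ge2$ if $S\ne\emptyset$.

\begin{lemma}\label{lem:learn}
There are distinct $i,l\notin S$, a bit $\beta$, an integer $N$, and a function
$g$ of $i$'s $N$-history such that $\Pr[g=z_\beta\mid b=\beta]>1/2$ in the
silent run.
\end{lemma}

\begin{proof}
In the silent run, all pairs outside $S$ are almost surely correct, by
Lemma~\ref{lem:bets}(a) and (c), or because nobody deviates. The common core
has at least two members outside $S$. So there are $i$, $l$, and $\beta$ such
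that, with positive probability, $b=\beta$ and $i$ reports a core containing
$i$ and $l$. In that event $i$'s report contains $z_\beta$. Guessing that bit
in that event, and tossing a coin otherwise, is right with probability greater
than $1/2$ given $b=\beta$. Thus, given $b=\beta$, the uniform bit $z_\beta$
is not independent of $i$'s infinite history. The finite histories generate
the infinite one, so $z_\beta$ is not independent of the $N$-history for some
$N$. Let $g$ be the more likely value of $z_\beta$ given that history.
\end{proof}

Fix these $i,l,\beta,N,g$. Split the at most $2m+t$ players outside $S$ into
$D\ni i$, $Y\ni l$, and $X$, with $|X|,|Y|\le m$. If $t\ge1$, take $|D|\le t$.
If $t=0$, take $|D|\le m$ and $X=\emptyset$.

\begin{lemma}\label{lem:private}
Under $e_{S,N}$, the $N$-history of $Y$ is independent of $b$.
\end{lemma}

\begin{proof}
Otherwise $m$ players that include $Y$ and exclude $i$ could communicate
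honestly and place a choice bet on the more likely value of $b$. No honest
player would defect, and $\E[W]>0$, contradicting Lemma~\ref{lem:bets}(b).
\end{proof}

In a \emph{cut run}, everybody runs $\vec\pi$ under $e_{S,N}$, but the messages
between $X$ and $D$ are discarded. In their place, $X$ is fed a fixed finite
script of messages that appear to come from $D$, and $D$ is fed a fixed finite
script of messages that appear to come from $X$.

\begin{lemma}\label{lem:cut}
In every cut run, almost surely, no player outside $D$ defects and $(i,l)$ is
correct.
\end{lemma}

\begin{proof}
If $X=\emptyset$, a cut run is an honest run. So assume that $t\ge1$. The set
$D$ can produce the cut run by itself: it runs $\vec\pi$, sends $X$ one script,
and feeds the other script to its own code in place of $X$'s messages. By
Lemma~\ref{lem:bets}(a), no player outside $D$ defects. The set $X$ can produce
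the same run by itself in the same way. Then $i$ and $l$ are honest, and only
the at most $t$ honest players in $D$ can defect. Now apply
Lemma~\ref{lem:bets}(c).
\end{proof}

Let $h_D$ be an $N$-history of positive probability with $b=\beta$. It occurs
together with some $h_Y$. By Lemma~\ref{lem:private}, this $h_Y$ also has
positive probability when $b=1-\beta$. So there is an $N$-history $h'_D$ of
positive probability that has $b=1-\beta$ and the same messages between $D$ and
$Y$ as $h_D$. Fix one such $h'_D$ for each $h_D$.

In the attack, $D$ runs $\vec\pi$ with fresh types, drawn from the prior
conditioned on $b=\beta$. After $N$ rounds it computes $g$ and switches from
its history $h_D$ to $h'_D$. Let $g'$ be the bit for $l$ in the report that its
copy of $i$ eventually produces, or $0$ if there is none. Then $D$, together
with enough players other than $l$ to make $m$, places the leak bet
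$(\beta,g,g')$ on $(i,l)$. The added players communicate honestly.

Condition on the $N$-histories $(h_X,h_Y,h_D)$. Consider the cut run in which
$X$ is fed what it receives from $D$ in $h_X$, and $D$ is fed what it receives
from $X$ in $h'_D$. In that run, $(h_X,h_Y,h'_D)$ has positive probability.
Indeed, types and coins of different players are independent, each of the
three histories is possible given its incoming messages, and the histories
agree on all messages that are not scripted. From round $N+1$ on, the attack
proceeds exactly as that cut run does given $(h_X,h_Y,h'_D)$.

By Lemma~\ref{lem:cut}, almost surely no honest player defects, and
$g'=z_{1-\beta}$ whenever $l$ reports a core containing $i$ and $l$. Hence
$W=(-1)^{g+z_\beta}$ almost surely, and $\E[W]>0$ by Lemma~\ref{lem:learn}.
This contradicts Lemma~\ref{lem:bets}(b) and proves Theorem~\ref{thm:wills}.

The proof also works in the default-move approach with default $\bot$. There,
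every report is made in finite time, so all the deviators above can make their
moves in finite time.

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
We have just proved the case $k=0$. If $k\ge1$, take the game for the
parameters $(0,m)$, with its common payoff $u$, and give every player $-u$
instead. With the mediator, $t<m$ deviators cannot change the payoff, and $m$
deviators cannot make its expectation positive. So the profile is strongly
$(k,t)$-robust. By Lemma~\ref{lem:signal}(b), a $(k,t)$-robust implementation
has $\E[-u]\le0$ against every adversary with at most $m$ deviators. It is
then a $(0,m)$-robust implementation for $u$, which does not exist.
\end{proof}

\section{Proof of Theorem~\ref{thm:term}}\label{sec:term}

It remains to treat $t\ge1$ and $2m+2t<n\le3m+t$. Here $k\ge1$ and $n\ge7$.

\subsection{The Game}

There are no types. Identify the players with distinct elements of a finite
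field $\F$. The mediator draws a uniform bit $c$, the \emph{mode}, and an
independent uniform polynomial $f$ over $\F$ of degree at most $m$, as in
Shamir's scheme \cite{Shamir79}. It sends $(c,f(p))$ to each player $p$, who
plays it. The actions are the \emph{reports} $(c,a)\in\{0,1\}\times\F$, the
action $\bot$, and the \emph{bets} $(Z,j,g)$ with $|Z|=m$, $j\notin Z$, and
$g\in\F$. The \emph{base payoff} is
\begin{itemize}
\item $-2$ if at least $n-m$ players report mode $0$ with values that lie on
one polynomial of degree at most $m$;
\item $+2$ if at least $n-m$ players report mode $1$; and
\item $-1$ otherwise.
\end{itemize}
The first two cases exclude each other because $n>2m$. A player who plays
$\bot$ gets $-12n$, and every other player gets the base payoff. If all members
of $Z$ play $(Z,j,g)$, each of them also gets $1-1/|\F|$ if $j$ reports the
value $g$, and $-1/|\F|$ if not.

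With the mediator, $m$ deviators cannot change the base payoff, and their
messages are independent of $f(j)$ for each honest $j$. So this canonical
profile is strongly $(k,t)$-robust, with expected payoff $0$. If all others
play $\bot$, a deviator gets at most $-1$, so $\bot$ is an $m$-punishment
strategy. The point of the mode is that a player who has seen mode $0$ has
nothing left to lose.

\subsection{The Attack}

Suppose that $\vec\pi$ is a $(k,t)$-robust implementation. Fix a set $S$ of $t$
players and a player $j\in S$. Split the other $n-t$ players into $Y$, $X$, and
$D$, with $|Y|=m$ and $1\le|X|,|D|\le m$. We use the notions of
Section~\ref{sec:switch}.

In the silent run, all players outside $S$ move in finite time with
probability greater than $3/4$. This is clear if $\vec\pi$ is terminating. In
the default-move approach, no payoff exceeds $3$, so immunity gives
$0\le3-12n\Pr[p\text{ never moves}]$ for each $p\notin S$, and a union bound
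applies. Choose $N$ so that they have all moved by round $N$ with probability
greater than $3/4$.

Now let everybody be honest, under $e_{S,N}$. The outcome is distributed as it
is with the mediator. Let $\mathcal H$ be the set of $N$-histories
$h=(h_X,h_Y,h_D)$ of positive probability in which all players outside $S$ have
reported mode $0$. Then $\Pr[\mathcal H]>1/4$. The reports in $h\in\mathcal H$
determine a polynomial $f_h$, and given $h$, player $j$ almost surely reports
$f_h(j)$.

\begin{lemma}
There are $h,h'\in\mathcal H$ with $h_Y=h'_Y$ and $f_h(j)\ne f_{h'}(j)$.
\end{lemma}

\begin{proof}
Otherwise $f_h(j)$ is a function of $h_Y$ on $\mathcal H$. Then $Y$ can
communicate honestly, bet on this value, and be right with probability greater
than $1/4>1/|\F|$. The other $n-m$ players report as before, so the base
payoff is unchanged. This contradicts Lemma~\ref{lem:signal}(b).
\end{proof}

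Fix such $h$ and $h'$. Extend $D$ to a set $Z$ of $m$ players outside $S$, and
consider the following deviation under $e_{S,N}$. The members of $Z$ postpone
their moves, and $D$ holds back its messages to $S$, until round $N$ is over.
If $D$'s history is not $h_D$, it releases those messages, and $Z$ does
whatever $\vec\pi$ prescribes. If it is $h_D$, then $D$ switches to $h'_D$, the
rest of $Z$ communicates honestly, and all members of $Z$ report mode $1$.

Given $h_D$, honest play almost surely pays $-2$, because the members of $D$
would have reported mode $0$. The deviation pays the base payoff, which is at
least $-2$. By Lemma~\ref{lem:signal}(b), the base payoff after the switch must
therefore be $-2$ almost surely. This requires all $n-m$ honest players to
report values on one polynomial of degree at most $m$. If the full history was
$h$, then $n-t-m\ge m+1$ of them have already reported values of $f_h$. So,
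given $h$, player $j$ almost surely reports $f_h(j)$ after the switch.

Symmetrically, let $X$ switch from $h'_X$ to $h_X$. Given $h'$, player $j$
almost surely reports $f_{h'}(j)$ after this switch.

From round $N+1$ on, these two conditioned runs are the same process. In both,
the players run $\vec\pi$ from $(h_X,h_Y,h'_D)$, the set $S$ receives the
messages recorded in these histories, and nothing more passes between $X$ and
$D$. Hence $f_h(j)=f_{h'}(j)$, a contradiction. This proves
Theorem~\ref{thm:term}.

\section{The Protocol for $n>2k+4t$}\label{sec:upper}

To escape the attack of Section~\ref{sec:term}, the deviators must not become
certain of the outcome while a slow player can still be misled. Our protocol
therefore runs in rounds and gives each player a value in every round. Before a
hidden random round $r^*$, the values are random strings, almost all of which
mean ``punish''. From round $r^*$ on, they are the mediator's recommendations.
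A will plays the last value received, or the limit of these values.

Whatever the deviators have seen by round $r$, it is still possible that
$r<r^*$, with a probability that decays at most exponentially in $r$. In that
case, stopping the protocol gets them punished. We let the probability of
successful cheating decay faster still. The players reveal that $r^*$ has
passed only when all $n$ of them hold their values, and from then on cheating
is impossible.

It remains to compute the values so that $t$ deviators can do no harm at all,
and $m$ deviators can do harm only at a far greater risk of stopping the
protocol. This is where the bound $n>2m+2t$ enters. We share every bit among
the sets of $n-m$ players. Each such set has more than $m+2t$ members, which
keeps it consistent, and any two of them have at least $2t+1$ members in
common, which lets them multiply. The details are in
Appendix~\ref{app:upper}.

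\section{Conclusion}

With a punishment strategy, the threshold for implementing canonical
$(k,t)$-robust mediators is $3k+4t$ for terminating protocols when $t\ge1$,
and $2k+4t$ in all other cases. In particular, when there are no malicious
players, asynchrony does not raise the synchronous threshold of $2k$.

Some questions remain. Our protocol sends a number of messages that is
exponential in $n$ in each round, and we have not tried to make it efficient.
Theorem~\ref{thm:upper} is proved for Definition~\ref{def:impl}; we do not show
that every outcome a scheduler can produce with the mediator can also be
produced without it. Finally, our protocol relies on wills even when $t=0$, so
it leaves open the range $2k<n\le3k$ of the default-move approach.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $n>2m+2t$. Let $\vec\sigma+\sigma_d$ be as in the theorem, with punishment
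strategy $\vec\rho$.

\subsection{Reducing the Mediator to One Draw}

For $|C|\ge n-t$, let $e_C$ be the regular scheduler whose first round
activates every player, which then runs only $C$ and the mediator in lock step
until round $B$, and then runs everybody. Suppose that the players in $C$
follow $\vec\sigma$ with types $\vec y_C$. The mediator then halts before it
hears from anybody else. Define a map $s_p$ from $p$'s types to $p$'s actions
as follows. For $p\in C$, it is constant and equal to the action that $p$
takes. For $p\notin C$, the value $s_p(x_p)$ is a sample of what $p$ would play
with type $x_p$, given the messages that the mediator sent it. Let
$F(C,\vec y_C)$ be the distribution of $\vec s=(s_1,\dots,s_n)$. Its
probabilities are rational.

An \emph{ideal adversary} with deviators $Z$ chooses $C$ and
$\vec y_{Z\cap C}$ as a randomized function of $\vec x_Z$. For honest $p\in C$
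we set $y_p=x_p$. Then $\vec s$ is drawn from $F(C,\vec y_C)$, the adversary
learns $\vec s_Z$ and chooses the actions of $Z$, and each honest $p$ plays
$s_p(x_p)$. Every ideal adversary can be realized in $\Gamma_d$, using $e_C$.
We construct a profile $\vec\pi$ with the following property.

\begin{proposition}\label{prop:ideal}
For every adversary $A$ against $\vec\pi$ with $|Z|\le m$, there is an ideal
adversary $A'$ with the same deviators such that $u_i(A)\le u_i(A')$ for all
$i\in Z$. If $|Z|\le t$, then $A$ and $A'$ give the same distribution over
action profiles for every type profile.
\end{proposition}

This implies that $\vec\pi$ is a robust implementation. Fix a scheduler $e$.
Taking $Z=\emptyset$ shows that $(\vec\pi,e)$ has the same outcome as
$\vec\sigma+\sigma_d$ under a mixture $\bar e$ of the schedulers $e_C$. So
$\vec\pi$ is an implementation. Immunity follows from
Proposition~\ref{prop:ideal} and Lemma~\ref{lem:signal}(a), applied with
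$\bar e$. If $A$ consists of $\vec\tau_{K\cup T}$ and $e$, then
Lemma~\ref{lem:signal}(b) and immunity give
\[
u_i(A)\le u_i(A')\le u_i(\vec\sigma+\sigma_d,\bar e)=u_i(\vec\pi,e)
\le u_i((\vec\pi_{-T},\vec\tau_T),e)
\]
for some (resp., all) $i\in K$.

\subsection{Primitives}

A \emph{committee} is a set of exactly $n-m$ players. It has more than $m+2t$
members, and any two committees have at least $2t+1$ members in common. Below,
we always assume that at most $m$ players deviate. Malformed and repeated
messages are ignored.

\paragraph{Certification.}
Let $G$ be a committee or the set $[n]$ of all players. A member
\emph{proposes} a value $v$ by sending $\mathrm{ECHO}(v)$ to all of $G$, and it
proposes at most once. It sends $\mathrm{READY}(v)$ to all of $G$, for at most
one $v$, when it has $\mathrm{ECHO}(v)$ from $|G|-t$ members or
$\mathrm{READY}(v)$ from $m+1$ members. It \emph{accepts} $v$ when it has
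$\mathrm{READY}(v)$ from $|G|-t$ members. The following properties hold.
\begin{itemize}
\item[(C1)] All honest members that accept a value accept the same one, and
some honest member proposed it.
\item[(C2)] Suppose that at most $t$ players deviate. If all honest members
propose $v$, or one of them accepts $v$, then all of them eventually accept
$v$.
\end{itemize}
For (C1), an accepted value has an honest READY, and the first honest
$\mathrm{READY}(v)$ rests on $|G|-t$ echoes. Two such sets of echoes share at
least $|G|-2t>m$ members, so they share an honest one. For (C2), the first case
is immediate. In the second, at least $|G|-2t\ge m+1$ honest members have sent
$\mathrm{READY}(v)$, so all honest members do.

\paragraph{Agreement.}
We use two known protocols. Both have the following guarantees with
probability $1$ if $n>3t$ and at most $t$ players deviate. In \emph{binary
agreement} \cite{Bracha87}, all honest players output the same bit, which is
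the vote of some honest player. In \emph{core-set agreement}
\cite{BCG93,BKR94}, each player $p$ has a growing set $U_p\subseteq[n]$. If the
sets of the honest players all eventually equal one set $U$ with $|U|\ge n-t$,
then all honest players output the same $C\subseteq U$, and $|C|\ge n-t$. To
\emph{agree} means to run one of these protocols and then certify its output in
$[n]$. By (C1), even $m$ deviators cannot make honest players accept different
results.

\paragraph{Steps.}
The protocol is a sequence of steps. On finishing a step, a player tells
everybody so. It begins the next step only when it has finished the current one
and has heard that $n-t$ players have. It stores early messages, and keeps
responding in steps that it has finished. Hence:
\begin{itemize}
\item[(S)] When an honest player begins a step, the previous step has been
finished by at least $n-t-m\ge m+1$ honest players, and by at least
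$n-t-2m\ge1$ honest members of every committee.
\end{itemize}

\paragraph{Dealing.}
Each player $p$ picks a string $v_{p,Q}$ of a prescribed length for every
committee $Q$ and sends it to the members of $Q$, who propose it in $Q$. A
player who has accepted $v_{p,Q}$ for all its committees $Q$ sends
$\mathrm{HAVE}(p)$ to all. The players agree on a core set, each taking its
growing set to be the set of $p$ for which it has $n-t$ such messages. A player
finishes when it has accepted a core of size at least $n-t$, together with all
strings that the members of this core dealt to its committees.

If at most $t$ players deviate, every honest $p$ enters all the growing sets.
If any $p$ enters the set of one honest player, then every committee has an
honest member that accepted $p$'s string, so by (C2) it enters the sets of all
honest players. Thus all honest players finish.

\paragraph{Shared bits.}
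A bit $v$ is \emph{shared} if $v=\sum_Q v_Q$ over $\F_2$, where the share $v_Q$
is held by the members of $Q$. Additions need no communication. To make
\emph{random tapes}, the players deal uniform strings, and the tape of $Q$ is
the sum of the strings dealt to $Q$ by the core. A \emph{shared random bit} is
obtained by taking one unused bit from each tape.

To \emph{open} $v$ to a player, the members of each $Q$ send it $v_Q$. The
player \emph{reads} $v$ once it has $m+1$ equal messages from every committee.
A value that is read is always right. If at most $t$ players deviate, reading
succeeds, since $|Q|-t\ge m+1$. A player finishes an opening to everybody when
it has sent its shares and read the value.

\paragraph{Multiplication.}
Let $v$ and $v'$ be shared. For each ordered pair $Q\ne Q'$, let $r_{Q,Q'}$ be
an unused bit of $Q$'s tape. The members of $Q\cap Q'$ send
$\mu_{Q,Q'}=v_Qv'_{Q'}+r_{Q,Q'}$ to the members of $Q'$. A member of $Q'$
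proposes, in $Q'$, the first value that it gets from $t+1$ members of
$Q\cap Q'$. Let $\tilde\mu_{Q,Q'}$ be the value accepted. The shares
\[
v''_Q=v_Qv'_Q+\sum_{Q'\ne Q}\bigl(r_{Q,Q'}+\tilde\mu_{Q',Q}\bigr)
\]
add up to $v''=vv'+\Delta$, where the \emph{error} is
$\Delta=\sum(\mu_{Q,Q'}+\tilde\mu_{Q,Q'})$. If at most $t$ players deviate,
the step finishes and $\Delta=0$, since $|Q\cap Q'|\ge2t+1$.

A multiplication is \emph{checked with parameter $\ell$} as follows. For
$j=1,\dots,\ell$, take shared random bits $a_j$ and $\lambda_j$, and multiply
$a_j$ by $v'$, obtaining $c_j=a_jv'+\Delta_j$. In three further steps, open to
everybody all the $\lambda_j$, then all $d_j=\lambda_jv+a_j$, and then all
\[
\lambda_jv''+c_j+d_jv'=\lambda_j\Delta+\Delta_j .
\]
A player who reads a nonzero value in the last opening begins no further step.
The check is a \emph{miss} if $\Delta=1$ and $\lambda_j=\Delta_j$ for all $j$.
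If $\Delta=1$ and there is no miss, no honest player gets past the check.

\subsection{The Protocol}

Let $M>0$ bound the difference between any two payoffs. Since $\Gamma$ is
finite, there is an $\eta>0$ such that the inequalities in the definition of a
punishment strategy hold with margin $\eta$ for the scheduler $e_{[n]}$. Choose
$L$ so that, for every $p$, the maps from $p$'s types to $p$'s actions can be
encoded by at most a fraction $\delta=\eta/(8nM)$ of the strings in
$\{0,1\}^L$. To \emph{use} a string means to play $s(x_p)$ if the string
encodes a map $s$, and to play according to $\rho_p$ otherwise. We identify
maps with their codes.

Let $\Lambda=2^{Ln}$ and $J=n^{\binom nm}$. Let $\kappa$ be a common
denominator of all the probabilities in $F$, and choose $\nu$ so that
$\gamma=\kappa/2^\nu\le\min\{1/2,\ \eta/(8M\Lambda)\}$. With $\nu$ random bits,
a circuit can then toss a coin of bias $\gamma$ and, on success, draw exactly
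from $F(C,\vec y_C)$. For $r\ge1$, choose $\ell_r\ge L$ so large that
\begin{equation}\label{eq:phi}
\phi_r:=2nJ\,2^{-\ell_r}\le\frac{\eta}{16M}\,(2\Lambda)^{-(r+1)},
\end{equation}
and put $\phi_{-1}=\phi_0=0$. We view $\{0,1\}^L$ as a subset of the field with
$2^{\ell_r}$ elements.

First, each player deals uniformly random additive shares of its type. Let $C$
be the core of this deal and let $\vec y_C$ be the shared types, where an
invalid code counts as some fixed type. Set the shared flag $b_0$ to $0$ and a
public counter $c$ to $1$. Round $r=1,2,\dots$ is as follows.
\begin{enumerate}
\item Make fresh random tapes, long enough for the round.
\item Evaluate the following circuit on shared bits, checking each
multiplication with parameter $\ell_r$. If $b_{r-1}=1$, keep $\vec s$ and set
$b_r=1$. If $b_{r-1}=0$, then with probability $\gamma$ set $b_r=1$ and draw
$\vec s$ from $F(C,\vec y_C)$, and otherwise set $b_r=0$. For each $p$, let
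$w=w_p^r$ be $s_p$ if $b_r=1$, and a fresh uniform string in $\{0,1\}^L$
otherwise. With a fresh uniform field element $\alpha$, form $p$'s
\emph{triple} $(w,\alpha,\alpha^3+\alpha w)$.
\item Send each player $p$ the shares of its triple. A player finishes this
step as soon as it has sent its shares.
\item Send $\mathrm{CLOSED}(r)$ to all.
\item Agree on a bit, voting $1$ if $\mathrm{ACK}(p,c)$ has been accepted for
every $p$. If the result is $1$, wait until all these acknowledgments have been
accepted, and open $b_c$ to everybody. If $b_c=1$, use $w_p^c$ and begin no
further round. If $b_c=0$, increase $c$ by $1$.
\end{enumerate}
Whenever $p$ is able to read its triple of round $r$, it does so and sends
$\mathrm{ACK}(p,r)$ to all. The recipients propose this message in a
certification in $[n]$. Both happen regardless of which step the players have
reached. Let $r^*$ be the first round with $b_r=1$. It is geometric with
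parameter $\gamma$, and we may think of it as drawn in advance.

\paragraph{Wills.}
Round $r$ is \emph{closed} for $p$ if $p$ receives $\mathrm{CLOSED}(r)$ from
$m+1$ players. The \emph{list} $\mathcal L_p^r$ is formed as follows. In each of
the at most $J$ possible ways, choose for every committee a value that some
member sent to $p$ as its share of the triple, and add these values. If the sum
has the form $(w,\alpha,\alpha^3+\alpha w)$ with $w\in\{0,1\}^L$, put $w$ on
the list.

Player $p$ goes through its closed rounds in order and keeps a current string.
If it has read the triple of the round, the string in that triple becomes
current. If not, it keeps the current string if that string is on the list of
the round, and takes the least member of the list otherwise. The will uses the
last current string, or the eventual one if there are infinitely many closed
rounds. If there is no such string, the will plays according to $\rho_p$.

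\subsection{What the Adversary Sees}

Fix an adversary $A$ with $|Z|\le m$. We consider its run only up to the first
miss. Round $r$ is \emph{released} when the first honest player begins its
step 3.

\begin{lemma}\label{lem:sim}
The view of $A$ and the timing of all messages can be generated by a simulator
with the following properties. It is given $\vec x_Z$, and determines $C$ and
$\vec y_{Z\cap C}$ before it is told anything else. Afterwards it is told only
$\vec w^{\,r}_Z$ when round $r$ is released, and a flag when the first honest
player begins to open that flag. It knows all errors, and draws the bits
$\lambda_j$ of a check uniformly after the errors of that check are fixed. It
also knows how each value sent as a share of an honest player's triple differs
from the true share. The flags and triples of the released rounds are those of
the circuit, run on $(C,\vec y_C)$ with fresh randomness, where $y_p=x_p$ for
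honest $p\in C$.
\end{lemma}

\begin{proof}
Fix a committee $H$ disjoint from $Z$. The simulator runs $A$ and the code of
the honest players. It knows everything except the honest types, the strings
that honest players deal to $H$, and the shares of $H$ derived from them. In
particular, it knows the shares of all other committees. By (C1) and (S), the
results of a step are fixed in every committee before any honest player begins
the next step.

The unknown values do not affect timing. They are sent only by honest players
who all hold the same value, so they always compare as equal. Whether an honest
player can read its triple depends only on which messages carrying true shares
have arrived, and the simulator can tell this. It remains to check, step by
step, the contents of the messages.

\emph{Dealing.} The shares of an honest type that go to the committees other
than $H$ are uniform and independent. By (C1), an honest dealer's strings are
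accepted unchanged. The simulator knows the strings accepted from deviators,
including those dealt to $H$, so it knows $\vec y_{Z\cap C}$. The core of a
deal for random tapes has at least $n-t>m$ members. It thus contains an honest
dealer, whose string for $H$ has had no influence on the view or on the other
strings. So $H$'s tape is uniform and independent of the view and of the other
tapes. The shared random bits are therefore uniform and independent of the
view until they are used.

\emph{Multiplication.} Each $\mu_{H,Q'}$ is masked by a fresh bit of $H$'s tape,
so the simulator draws it uniformly. Each $\mu_{Q,H}$ stays inside $H$. Pairs
that involve $H$ contribute no error, since all their senders are honest. For
the other pairs, the simulator knows both $\mu$ and $\tilde\mu$. So it knows
$\Delta$.

\emph{Opening.} The share of $H$ is the opened value plus all the other shares,
so it suffices to produce the opened value. The $\lambda_j$ are fresh uniform
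bits, and so are the $d_j$, which are masked by the $a_j$. The bits
$\lambda_j\Delta+\Delta_j$ can be computed. The simulator is told the flags,
and it forms the triples of $Z$ from $\vec w^{\,r}_Z$ and fresh field elements.
The share that $H$ holds of an honest player's triple is sent only to that
player, and always truthfully.

Finally, if a round is released and there has been no miss, then every
multiplication in the circuits so far had $\Delta=0$.
\end{proof}

Round $r$ is \emph{forged} if it is released and the list of some honest $p$
contains a string other than $w_p^r$.

\begin{lemma}\label{lem:list}
If round $r$ is closed for an honest player $p$, then it has been released and
$w_p^r\in\mathcal L_p^r$. Given the types, the simulator's whole run, and all
the strings $w$, round $r$ is forged with probability at most $\phi_r$.
\end{lemma}

\begin{proof}
If the round is closed, some honest player began step 4. By (S), every
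committee has an honest member that sent its share, which proves the first
claim. A wrong sum differs from the true triple by some
$(\epsilon_1,\epsilon_2,\epsilon_3)\ne0$ that the simulator knows, and $\alpha$
is independent of everything that we condition on. The sum has the required
form only if
\[
\epsilon_2\alpha^2+(\epsilon_2^2+\epsilon_1)\alpha+
\epsilon_2^3+\epsilon_2w+\epsilon_1\epsilon_2+\epsilon_3=0 .
\]
The left side is a nonzero polynomial in $\alpha$, so it has at most two roots.
Take a union bound over $n$ players and $J$ sums.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ideal}}

Let $R\in\{0,1,\dots,\infty\}$ be the number of rounds released before the
first miss, if any. Exactly one of the following four things happens.
\begin{itemize}
\item \emph{A miss occurs.}
\item \emph{The run halts}: an honest player begins to open a flag $b_c=1$.
That player has accepted all acknowledgments, so by (C1) every honest $p$ has
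read $w_p^c=s_p$. No honest player begins another round. By (S), rounds
$1,\dots,R$ are closed for all honest players, and by Lemma~\ref{lem:list},
$s_p$ is on all of $p$'s lists from round $c$ to round $R$. So every honest $p$
uses $s_p$, whether it moves or its will applies. Forgeries do not matter here.
\item \emph{The run is infinite}: $R=\infty$. By (S), every round is closed for
all honest players. Since $\sum_r\phi_r<\infty$, almost surely only finitely
many rounds are forged, so every honest $p$ uses $s_p$.
\item \emph{The run stalls}: none of the above holds. By (S), the closed rounds
of an honest player are $1,\dots,R-1$ and possibly $R$. Unless round $R-1$ or
round $R$ is forged, an honest $p$ uses $w_p^{R-1}$ or $w_p^R$, or plays
according to $\rho_p$ if it has no closed round.
\end{itemize}

We now define $A'$. It draws $r^*$, the simulator's coins, and uniform strings
$\vec w^{\,r}_Z$ for $r<r^*$. These determine whether round $r^*$ is released,
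because all flags opened before that are $0$. If it is released, $A'$ submits
the simulator's $C$ and $\vec y_{Z\cap C}$, learns $\vec s_Z$, completes the
simulation, and plays what $A$ plays (or anything, after a miss). If it is not,
$A'$ chooses $C=[n]$, submits the true types, and plays $s_p(x_p)$ for each
$p\in Z$. Couple the two runs so that they have the same types, the same $r^*$,
the same simulated view, and, if round $r^*$ is released, the same $\vec s$.

If the run halts or is infinite, the two action profiles agree almost surely.
If $|Z|\le t$, then all errors are $0$ and every step almost surely finishes;
in step 5, the wait ends by (C2), because the result $1$ is the vote of an
honest player. So there is almost surely no miss and no stall, which proves the
second claim of the proposition.

For the first claim, fix $i\in Z$ and condition on $\vec x_Z$ throughout. Let
$\theta_r$ be the probability that the simulator stalls with $R=r$ when it is
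told only uniform strings and zero flags. In a stalled run, all opened flags
are $0$. So a stall with $R=r$ is determined by the simulator's coins and by
$\vec w^{\,1}_Z,\dots,\vec w^{\,r}_Z$. Each value of $\vec w^{\,r}_Z$ has
probability at least $1/\Lambda$ under the uniform distribution, and
probability at most $1$ under any other. Hence
\begin{align*}
\Pr[\text{stall},\ R=r<r^*]&=(1-\gamma)^r\theta_r,\\
\Pr[\text{stall},\ R=r=r^*]&\le\gamma(1-\gamma)^{r-1}\Lambda\theta_r
 \le2\gamma\Lambda(1-\gamma)^r\theta_r,\\
\Pr[\text{stall},\ R=r]&\le\Lambda^r\theta_r .
\end{align*}
Consider the first check of round $r+1$ that has $\Delta=1$, at the moment when
its bits $\lambda_j$ are drawn. It is a miss with probability $2^{-\ell_{r+1}}$,
and otherwise the run stalls with $R=r$. Therefore
\[
\Pr[\text{miss},\ R=r]\le
\frac{\Pr[\text{stall},\ R=r]}{2^{\ell_{r+1}}-1}
\le\phi_{r+1}\Lambda^r\theta_r .
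\]

Next we bound the expected gain of $i$ from $A$ over $A'$ on each event. After
a miss, or a stall with $R=r^*$, it is at most $M$. After a stall with
$R=r>r^*$, the two action profiles agree unless round $r-1$ or round $r$ is
forged, so the gain is at most $M(\phi_{r-1}+\phi_r)$.

Finally, consider a stall with $R=r<r^*$. The simulator's run is then
independent of the honest types, given $\vec x_Z$. The honest players' strings
are uniform and independent of the run and the types. So all honest players
follow $\vec\rho$, except with conditional probability at most
$2n\delta+\phi_{r-1}+\phi_r$. Meanwhile $A'$ earns the equilibrium payoff under
$e_{[n]}$. The gain is thus at most
\[
-\eta+M(2n\delta+\phi_{r-1}+\phi_r)\le-\eta/2 .
\]
Summing over all events gives
\[
u_i(A)-u_i(A')\le\sum_{r\ge0}\theta_r\Bigl[
-\frac\eta2(1-\gamma)^r+2M\gamma\Lambda(1-\gamma)^r
+M\Lambda^r(\phi_{r-1}+\phi_r+\phi_{r+1})\Bigr].
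\]
The second term in the bracket is at most $\frac\eta4(1-\gamma)^r$. By
\eqref{eq:phi}, the third is at most
$\frac{3\eta}{16}2^{-r}\le\frac{3\eta}{16}(1-\gamma)^r$. So every bracket is
negative, and Proposition~\ref{prop:ideal} follows.

\subsection{Termination}

Suppose that nobody deviates. Every player eventually reads the triple of every
released round, so all its acknowledgments are eventually accepted by
everybody. If the counter stayed at one value through infinitely many rounds,
then in some round all players would vote $1$, and the flag would be opened. So
the counter almost surely reaches $r^*$, the flag $b_{r^*}$ is opened, and all
players move. For $t=0$, this says that $\vec\pi$ is terminating.

Now suppose that $n>3k+4t=3m+t$. Replace step 5 by the following: open $b_r$ to
everybody, and if $b_r=1$, begin no further round, wait to read the triple of
round $r$, and use $w_p^r$. When an honest player begins this step, (S) shows
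that every committee has at least $n-t-2m\ge m+1$ honest members that have sent
their shares of the triples. So every honest player eventually reads its
triple, even against $m$ deviators. This is all that the analysis of halting
runs required of the acknowledgments, so Proposition~\ref{prop:ideal} still
holds. If at most $t$ players deviate, all honest players almost surely move
in round $r^*$. This completes the proof of Theorem~\ref{thm:upper}.

\end{document}
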